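\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R} \def\Z{\mathbb Z} \def\C{\mathbb C} \def\E{\mathfrak E}

\begin{document}

\title{The critical radius in Lagrange's theorem for complex continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider continued fraction algorithms with partial quotients in a discrete subring $\Gamma$ of $\C$ and remainders of absolute value at most $r$. We ask for which $r$ every convergent expansion of a quadratic surd, by any such algorithm, is eventually periodic. The known general results need $r\le 1$. We show that for every $\Gamma$ the range extends beyond $1$. For the Eisenstein integers it is exactly $r<(1+\sqrt{3/7})^{1/2}=1.2863\ldots$, and it contains every finite $r$ if and only if $\Gamma$ has no element of norm $2$ or $3$. No monotonicity of the denominators of the convergents is assumed.
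\end{abstract}

\section{Introduction}

Lagrange's theorem on the periodicity of the continued fractions of quadratic surds was carried over to complex numbers by A.~Hurwitz \cite{H}, for the nearest integer algorithms over the Gaussian and the Eisenstein integers. Dani and Nogueira \cite{DN} treated other algorithms over the Gaussian integers, and Dani \cite{D} considered maps $f:\C\to\Gamma$ into any discrete subring. He proved periodicity when the radius $\sup|\zeta-f(\zeta)|$ is less than $1$ and the partial quotients satisfy a condition which makes the denominators increase \cite[Theorem 4.2, Corollary 4.3]{D}. For the Eisenstein integers he verified the condition for all algorithms of radius less than $0.590\ldots$ \cite[Corollary 5.2]{D}.

Dani and Sahasrabudhe (\cite{DS1}, \cite[Corollary 3.5]{DS2}) later showed that, for Euclidean rings and remainders in the open unit disc, either of the two hypotheses suffices. Lukyanenko and Vandehey \cite{LV} gave a geometric proof for Iwasawa continued fractions of radius less than $1$. In all these results the remainders lie in the unit disc, where inversion does not contract.

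In this paper we show that the unit circle is not the boundary of the theorem, and we locate the boundary. Let $R(\Gamma)$ be the supremum of the radii up to which Lagrange's theorem holds for all algorithms (Definition~\ref{def:R}). We prove that $R(\Gamma)>1$ for every $\Gamma$ (Theorem~\ref{thm:lag}), and that $R(\Gamma)=\infty$ with exactly six exceptions (Theorems~\ref{thm:inf} and~\ref{thm:six}). Our main result, Theorem~\ref{thm:main}, is that for the ring $\E$ of Eisenstein integers
$$R(\E)=\sqrt{1+\sqrt{3/7}}=1.2863\ldots,$$
and that Lagrange's theorem fails at this radius itself. For the other five exceptional rings we do not determine the exact value; for the Gaussian integers we show that it is finite and at least $(1+1/\sqrt2)^{1/2}=1.3065\ldots$. In place of expansion by the inversion we use a growth property of the denominators which is shared by all continued fractions with irrational limit.

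\section{Preliminaries on expansions and paths}

Throughout, $\Gamma$ is a discrete subring of $\C$ containing $1$, and $K$ is its quotient field. Thus $\Gamma$ is $\Z$, $\Z[i\sqrt k]$ or $\Z[\frac12(1+i\sqrt{4l-1})]$, and the norm $|a|^2$ of each $a\in\Gamma$ is an integer. We call $\Gamma$ \emph{exceptional} if it has an element of norm $2$ or $3$. This happens for the six rings with $k\le3$ or $l\le 3$; for these, every point of $\C$ is within distance $1$ of $\Gamma$. When $\Gamma=\Z$, the numbers to be expanded and the arguments of algorithms are understood to be real. A \emph{quadratic surd} is a number of degree $2$ over $K$.

Let $z\in\C\setminus K$ and let $\{a_n\}_{n\ge0}$ be any sequence in $\Gamma$. Put $z_0=z$ and $z_{n+1}=(z_n-a_n)^{-1}$, and call $\sup_{n\ge0}|z_n-a_n|$ the \emph{radius} of the sequence at $z$. As usual let
$$(p_{-1},q_{-1})=(1,0),\qquad (p_0,q_0)=(a_0,1),$$
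$$(p_{n+1},q_{n+1})=a_{n+1}(p_n,q_n)+(p_{n-1},q_{n-1}).$$
We say that $\{a_n\}$ is an \emph{expansion} of $z$ if the convergents $v_n=p_n/q_n\in K\cup\{\infty\}$ tend to $z$. By discreteness this forces $|q_n|\to\infty$. Applying a M\"obius map, we see that $\{a_n\}$ is an expansion of $z$ if and only if $\{a_n\}_{n\ge k}$ is an expansion of $z_k$.

\begin{definition}\label{def:R}
An \emph{algorithm} is any map $f:\C\to\Gamma$, and its \emph{radius} is $\sup|\zeta-f(\zeta)|$. It assigns to $z\notin K$ the sequence $a_n=f(z_n)$. We say that \emph{Lagrange's theorem holds at radius $r$} if, whenever an algorithm of radius at most $r$ assigns to a quadratic surd $z$ an expansion of $z$, that expansion is eventually periodic. The supremum of such $r$ is denoted by $R(\Gamma)$.
\end{definition}

\begin{remark}
For radius less than $1$ convergence is automatic \cite[Theorem 2.4]{D}. Beyond $1$ it has to be assumed: for irrational $\delta>0$ the sequence $2,-2,2,-2,\dots$ has radius $1+\delta$ at $1-\delta$, and its convergents tend to~$1$.
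\end{remark}

Put $e_n=q_nz-p_n$ and $\theta_n=|q_ne_n|$. By induction,
\begin{equation}\label{eq:e}
z_n-a_n=z_{n+1}^{-1}=-e_n/e_{n-1},\qquad q_{n}e_{n-1}-q_{n-1}e_{n}=\pm1 .
\end{equation}
Hence, if the radius is at most $r$,
\begin{equation}\label{eq:theta}
\theta_{n+1}\le r^2\theta_n+r,\qquad\text{and}\qquad |q_{n+1}|\le(r+\theta_n^{-1})|q_n|\quad\text{if }q_n\ne0 .
\end{equation}
The following proposition is the classical part of the argument; compare \cite[\S4]{D}.

\begin{proposition}\label{prop:fin}
i) If an expansion of $z\notin K$ is eventually periodic, then $z_m=z_n$ for some $m<n$, and $z$ is a quadratic surd.

ii) Let $z$ be a quadratic surd and $r,H>0$. There is a finite set which contains $z_{n+2}$ for every sequence of radius at most $r$ at $z$ and every $n\ge-1$ with $\theta_n\le H$.
\end{proposition}

\begin{proof}
i) Equal tails have equal limits, so $z_m=z_n$ when $m$ is large and $n-m$ is a period. The M\"obius map of the period thus fixes $z_m$. It is not the identity, since otherwise the convergents would take only finitely many values. Hence $z_m$, and with it $z$, is quadratic over $K$.

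ii) Let $\alpha(X-z)(X-z')\in\Gamma[X]$, with $\alpha\neq0$, and put $e_n'=q_nz'-p_n$. The polynomial $\alpha(e_nX+e_{n+1})(e_n'X+e_{n+1}')$ lies in $\Gamma[X]$, and its leading coefficient satisfies
$$1\le|\alpha e_ne_n'|\le|\alpha|(|e_n|^2+H|z-z'|).$$
Here $|e_n|\le H$ if $q_n\neq 0$, and $|e_n|=1$ otherwise. One root is $z_{n+2}^{-1}$, of absolute value at most $r$. The distance between the roots is $|z-z'|/|e_ne_n'|\le|\alpha||z-z'|$. So only finitely many polynomials can occur.
\end{proof}

We shall view continued fractions as paths in the Farey graph, as is done in \cite{BHS} for $\Z$ and in \cite{FKST}, \cite{NNT} for imaginary quadratic rings. The \emph{vertices} are the columns $(p,q)$ of matrices in $GL(2,\Gamma)$, taken up to units and identified with the fractions $p/q$. We put $\Delta(p/q,p'/q')=|pq'-p'q|$, and call two vertices \emph{adjacent} if $\Delta=1$. The group $GL(2,\Gamma)$, which is transitive on vertices, and complex conjugation both preserve $\Delta$.

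The convergents $v_{-1}=\infty,v_0,v_1,\dots$ form a path, possibly with repetitions, and $|a_n|=\Delta(v_{n-2},v_n)$ for $n\ge1$. Every infinite path from $\infty$ arises in this way. Indeed, if the vectors are normalised successively so that $p_nq_{n-1}-p_{n-1}q_n=(-1)^{n-1}$, they satisfy a recurrence as above.

A \emph{weight} is a function $N(p/q)=|\ell(p,q)|^2$ on the vertices, where $\ell$ is a nonzero linear form on $\C^2$. Suppose that $N(v)>0$, and relabel the vertices by one of the above symmetries so that $v$ becomes $\infty$. The neighbours of $v$ are then labelled by the elements of $\Gamma$, and
$$N(p/q)=N(v)\,|qc-p|^2$$
for some $c\in\C$. We call such a labelling a \emph{chart at $v$}, with \emph{centre} $c$. A chart may be altered by translations from $\Gamma$, multiplication by units, and conjugation. We write $\langle x,y\rangle=\mathrm{Re}\,(x\bar y)$.

\section{Growth of the denominators of the convergents}

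\begin{definition}
A number $s>1$ is a \emph{growth constant} for $\Gamma$ if every expansion of every $z\notin K$ satisfies $|q_{n+1}|\ge s|q_n|$ for infinitely many $n$.
\end{definition}

We obtain growth constants from functions on the vertices which cannot increase along a step unless the denominator grows by a definite factor.

\begin{proposition}\label{prop:h}
There exist an integer $m\ge1$ and $s>1$, depending only on $\Gamma$, such that the function
$$h(p/q)=\min\{|y| : (x,y)\in\Gamma^2\setminus\{0\},\ |xq-yp|^2\le m\}$$
satisfies $h(p'/q')\le h(p/q)$ for all adjacent vertices with $|q'|\le s|q|$. This $s$ is a growth constant for $\Gamma$.
\end{proposition}

\begin{proof}
For $q\ne0$ the linear forms $xq-yp$ and $y/q$ have determinant $1$. By Minkowski's theorem there is $C=C(\Gamma)$ such that, for every $Q>0$, some nonzero $(x,y)\in\Gamma^2$ has $|xq-yp|<Q$ and $|y/q|\le C/Q$.

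The norms of the elements of $\Gamma$ have arbitrarily long gaps. This is clear for $\Z$. Otherwise take distinct primes $l_1,\dots,l_k$ inert in $K$ and solve $n+j\equiv l_j \pmod{l_j^2}$ for $1\le j\le k$; then no $n+j$ is a norm. So we can choose consecutive positive norms $m<m'$ with $m'-m>2C$, and then $s$ with
$$1<s<(m'-C)/\sqrt{mm'}.$$

Let $p/q$ and $p'/q'$ be as in the statement; then $q\neq0$. Taking $Q=\sqrt{m'}$ gives $h(p/q)\le C|q|/\sqrt{m'}$. Let $(x,y)$ realise $h(p/q)$. From
$$q(xq'-yp')=q'(xq-yp)+y(pq'-p'q)$$
we get $|xq'-yp'|\le s\sqrt m+C/\sqrt{m'}<\sqrt{m'}$. Hence $|xq'-yp'|^2\le m$, and $h(p'/q')\le|y|$, as claimed.

Now suppose that an expansion of $z\notin K$ has $|q_{n+1}|<s|q_n|$ for all large $n$. Then $h(v_n)$ is bounded. So there are nonzero $(x_n,y_n)\in\Gamma^2$ with $y_n$ bounded and $|x_n-y_nv_n|\le\sqrt m/|q_n|\to0$. Some pair $(x,y)$ occurs infinitely often, and it satisfies $x=yz$. This is impossible as $z\notin K$.
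\end{proof}

For the Eisenstein integers $\E=\Z[\rho]$, $\rho=e^{i\pi/3}$, the distance in the graph does better. (The graph is connected, by the Euclidean algorithm.) From now on let
$$\kappa=1+\sqrt{3/7}=1.6546\ldots,\qquad\text{so that}\quad 7\kappa^2-14\kappa+4=0 .$$

\begin{proposition}\label{prop:d}
Let $\Gamma=\E$, let $o$ be a vertex, let $d(v)$ be the graph distance from $o$ to $v$, and let $N(v)=\Delta(v,o)^2$.

i) If $v,w$ are adjacent and $N(w)<\kappa N(v)$, then $d(w)\le d(v)$.

ii) If $v\ne o$ and $t$ is a neighbour of $v$ of least weight, then $d(t)=d(v)-1$.
\end{proposition}

\begin{proof}
We prove both statements by induction on $n=d(v)$. For $n=0$ they are vacuous. Let $n\ge1$, and take a chart at $v$ with centre $c$. Some lattice point has $d=n-1$. From it we can reach any given lattice point nearest to $c$ by unit steps which do not increase the distance to $c$. By (i) for smaller $n$ we have $d\le n-1$ all along the way. This proves (ii).

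For (i) we may assume that $c$ lies in the triangle with vertices $0$, $\frac12$, $\frac13(1+\rho)$. Then $d(0)=n-1$, and we are done if $|w|\le1$. Recall that $|w-c|^2<\kappa<\frac74$. Lattice points of absolute value at least $2$ are at distance at least $2-1/\sqrt3$ from $c$. The point $1+\bar\rho$ is at distance at least $\sqrt7/2$, and the other points of norm $3$, apart from $1+\rho$, are at distance at least $\frac32$. So only $w=1+\rho$ remains, and it suffices to show that $d(1)\le n-1$.

In this case $|c|>\sqrt3-\sqrt\kappa>\frac49$, so the vertex $0$ is not $o$. The map $\zeta\mapsto1/\bar\zeta$ gives a chart at this vertex, in which $1$ keeps its label and the centre is $y=1/\bar c$. We have
$$0\le\arg y\le\pi/6,\qquad |y|<\tfrac94,\qquad |(1+\bar\rho)y-1|^2<\kappa|y|^2 .$$
A lattice point $t$ nearest to $y$ has $|t|<3$, and by symmetry it can be chosen in the same closed sector as $y$. Hence $t\in\{0,1,1+\rho,2,2+\rho\}$, and $d(t)=n-2$ by (ii). The first four points are equal or adjacent to $1$, which gives $d(1)\le n-1$. If $t=2+\rho$ we use the identity
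$$\kappa|y-2-\rho|^2-|y-1-\rho|^2=\Big(\kappa|y|^2-|(1+\bar\rho)y-1|^2\Big)+2\Big|y-\frac\kappa2(2+\rho)\Big|^2,$$
whose constant terms agree because $7\kappa^2-14\kappa+4=0$. The right side is positive. So (i), applied at $t$, shows that the vertex labelled $1+\rho$ in the new chart has $d\le n-2$. It is adjacent to $1$, and again $d(1)\le n-1$.
\end{proof}

\begin{proposition}\label{prop:G}
Let $\Gamma=\Z[i]$, $\kappa'=1+1/\sqrt2$ and $N(p/q)=|q|^2$. Let $d$ be the distance from $\infty$ in the larger graph in which vertices are joined when $\Delta^2\in\{1,2\}$. If $\Delta(v,w)=1$ and $N(w)<\kappa'N(v)$, then $d(w)\le d(v)$.
\end{proposition}

\begin{proof}
We use induction on $n=d(v)$, the case $n=0$ being vacuous. Let $L=\{t: d(t)<n\}$, and take a chart at $v$ with $0\le\mathrm{Im}\,c\le\mathrm{Re}\,c\le\frac12$. Put $\mu=\frac12(1+i)$. In the larger graph $v$ is joined to the lattice points and to the centres $\mu'\in\mu+\Z[i]$ of the unit squares, which have weight $2N(v)|c-\mu'|^2$. One of these vertices is in $L$. From a centre other than $\mu$ we can pass to a corner of its square, and from a lattice point we can pass to $0$ by unit steps, without increasing the weight. So, by induction, $0\in L$ or $\mu\in L$.

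The inequality $|w-c|^2<\kappa'$ gives $|w|^2\le2$, and we are done if $0\in L$. Otherwise $\mu\in L$, and as $\Delta(\mu,0)=1$ the induction hypothesis gives $|c|^2\ge2\kappa'|c-\mu|^2$, that is, $|c-\sqrt2\mu|\le(\sqrt2-1)\sqrt{\kappa'}$. Since $|\sqrt2\mu+i|=\sqrt{2\kappa'}$, we get $|c+i|\ge\sqrt{\kappa'}$. None of $1-i$, $-1$, $-1\pm i$ is nearer to $c$ than $-i$ is. Hence $w\in\{0,1,i,1+i\}$, and $w$ is adjacent to $\mu\in L$.
\end{proof}

\begin{theorem}\label{thm:growth}
The number $\sqrt\kappa$ is a growth constant for $\E$, and $\sqrt{\kappa'}$ is a growth constant for $\Z[i]$.
\end{theorem}

\begin{proof}
If not, then by Proposition~\ref{prop:d} with $o=\infty$, or by Proposition~\ref{prop:G}, some $z\in\C\setminus K$ is a limit of vertices $p_n/q_n$ with $d\le k$. Take $k$ least with this property. Then $k\ge1$ and $|q_n|\to\infty$. For large $n$ there are vertices $t_n$ with $d(t_n)\le k-1$ and $\Delta(t_n,p_n/q_n)\le\sqrt2$. Eventually $t_n\ne\infty$, and then $|t_n-p_n/q_n|\le\sqrt2/|q_n|$. So $t_n\to z$, contrary to the choice of $k$.
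\end{proof}

\section{Lagrange theorem beyond the unit disc}

\begin{theorem}\label{thm:lag}
Let $s$ be a growth constant for $\Gamma$, and let $\{a_n\}$ be an expansion of $z\notin K$ of radius at most $r<s$. Then

i) $|z-p_n/q_n|\le(s-r)^{-1}|q_n|^{-2}$ for infinitely many $n$;

ii) if $z$ is a quadratic surd, then $\{z_n\}$ takes some value infinitely often;

iii) if the expansion is given by an algorithm, then it is eventually periodic if and only if $z$ is a quadratic surd.

\noindent In particular $R(\Gamma)>1$ for every $\Gamma$, $R(\E)\ge\sqrt\kappa$, and $R(\Z[i])\ge\sqrt{\kappa'}$.
\end{theorem}

\begin{proof}
By \eqref{eq:theta}, $s\le|q_{n+1}/q_n|\le r+\theta_n^{-1}$ for infinitely many $n$. This gives (i), and (ii) follows by Proposition~\ref{prop:fin}(ii). For an algorithm, $z_m=z_n$ implies $a_{m+k}=a_{n+k}$ for all $k\ge0$. Together with Proposition~\ref{prop:fin}(i) this gives (iii).
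\end{proof}

For most rings any finite radius will do. The dividing condition is the one which appears in Cohn's work \cite{C} on discretely normed rings.

\begin{theorem}\label{thm:inf}
If $\Gamma$ is not exceptional, then assertions (ii) and (iii) of Theorem~\ref{thm:lag} hold for every expansion of finite radius. Thus $R(\Gamma)=\infty$; this applies in particular to $\Z$.
\end{theorem}

\begin{proof}
For each vertex $u=p/q$ we have $\Delta(u,v_n)=|q_n||qv_n-p|\to\infty$. So we may put $w_{-1}=\infty$ and let $w_{k+1}$ be the last term of $\{v_n\}$ which is equal or adjacent to $w_k$. The $w_k$ form a subsequence of $\{v_n\}$ which is itself a path, and $\Delta(w_{k-2},w_k)>1$. They are therefore the convergents of an expansion $\{b_k\}$ of $z$ with $|b_k|>1$ for $k\ge1$. By the hypothesis on $\Gamma$ this means $|b_k|\ge2$.

By induction on the length, every finite continued fraction $[b_k,\dots,b_n]$ with $k\geq1$ has absolute value at least $1$. Passing to the limit, we see that $\{b_k\}$ has radius at most $1$ at $z$. Let $s$ be a growth constant. Theorem~\ref{thm:lag}(i), applied to $\{b_k\}$, shows that the original expansion has $\theta_n\le(s-1)^{-1}$ infinitely often. We conclude by Proposition~\ref{prop:fin}, as before.
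\end{proof}

Within the closed unit disc the same method removes both hypotheses of \cite[Theorem 4.2]{D}, namely that $\inf_{n\geq1}|z_n|>1$ and that $|q_n|\to\infty$.

\begin{proposition}\label{prop:unit}
Let $z$ be a quadratic surd. There is a finite set which contains all the $z_n$, for all sequences of radius at most $1$ at $z$.
\end{proposition}

\begin{proof}
By Liouville's inequality there is $0<\delta\le1$ with $|y||yz-x|\ge\delta$ for all $x,y\in\Gamma$, $y\ne0$. Let $m,s,h$ be as in Proposition~\ref{prop:h}, and put $H=(s-1)^{-1}$. Suppose that $\theta_n>H$, and let $k$ be least such that $\theta_k,\dots,\theta_n>H$. As $\theta_{-1}=0$, \eqref{eq:theta} gives $\theta_k\le H+1$, and also $|q_{j+1}|\le s|q_j|$ for $k\le j<n$. Hence $h(v_n)\le h(v_k)\le|q_k|$.

Let $(x,y)$ realise $h(v_n)$. Then $|yz-x|\ge\delta/|q_k|$, also when $y=0$. Since $|e_n|\le|e_k|$, we get
$$\delta|q_n/q_k|\le|q_n(yz-x)|\le|yp_n-xq_n|+|ye_n|\le\sqrt m+\theta_k .$$
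Thus $\theta_n\le\theta_k|q_n/q_k|\le\delta^{-1}(H+1)(\sqrt m+H+1)$, and Proposition~\ref{prop:fin}(ii) applies.
\end{proof}

\section{The critical radius for Eisenstein integers}

\begin{theorem}\label{thm:main}
Lagrange's theorem holds over $\E$ at radius $r$ if and only if $r<\sqrt\kappa$. Moreover, there is an algorithm $f:\C\to\E$ such that

i) $|\zeta-f(\zeta)|<\sqrt\kappa$ and $f(\zeta+a)=f(\zeta)+a$ for all $\zeta\in\C$ and $a\in\E$;

ii) for every $\zeta\notin K$ the sequence assigned to $\zeta$ is an expansion of $\zeta$;

iii) the expansion of $\frac12(3+\sqrt{13})$ is not eventually periodic.
\end{theorem}

In view of Theorem~\ref{thm:lag} we only have to construct $f$. We first reduce this to finding a path. For an integer $M\ge1$ let $z=\frac12(M+\sqrt{M^2+4})$, so that $z=M+z^{-1}$. In the rest of the paper
$$N(p/q)=|qz-p|^2;$$
this weight is positive at every vertex. The map $(p,q)\mapsto qz-p$ identifies $\Gamma^2$ with the ring $\mathcal O=\Gamma+\Gamma z$. Multiplication by the unit $z^{-1}$ induces an automorphism $T$ of the Farey graph, with $N(Tv)=z^{-2}N(v)$.

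\begin{proposition}\label{prop:real}
Let $\Gamma$ be exceptional and $r>1$. Let $v_{-1}=\infty,v_0,\dots$ be a path tending to $z$, such that $N(v_n)<r^2N(v_{n-1})$ for all $n\ge0$, and $v_m\ne T^kv_n$ for all $m\ne n$ and $k\in\Z$. Then the corresponding expansion is not eventually periodic. It is given by an algorithm $f$ which commutes with translations by $\Gamma$, satisfies $|\zeta-f(\zeta)|<r$, and selects a nearest integer outside $\bigcup_n(z_n+\Gamma)$.
\end{proposition}

\begin{proof}
Let $\eta=x+yz$ be a unit of $\mathcal O$, and $\eta'=x-yz^{-1}$ its conjugate over $K$. Then $|\eta\eta'|=1$, so $|\eta|+|\eta|^{-1}\ge|\eta-\eta'|=|y|(z+z^{-1})$. If $1\le|\eta|<z$ this forces $y=0$. Hence every unit of $\mathcal O$ is a power of $z$ times a unit of $\Gamma$.

By \eqref{eq:e}, $\Gamma+\Gamma z_n=e_{n-1}^{-1}\mathcal O$. So if $z_m-z_n\in\Gamma$, then $e_{m-1}/e_{n-1}$ is a unit of $\mathcal O$. Then $v_{m-1}=T^kv_{n-1}$ for some $k$, and $m=n$. We may therefore define $f(z_n+a)=a_n+a$ for $a\in\Gamma$. Elsewhere we let $f$ select a nearest integer, compatibly with translations. By \eqref{eq:e} we have $|z_n-a_n|<r$. As the $z_n$ are distinct, Proposition~\ref{prop:fin}(i) shows that $\{a_n\}$ is not eventually periodic.
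\end{proof}

Now let $\Gamma=\E$. The path will be built from edges of a special kind, by a substitution rule which preserves that kind. In formulae we use the same letter for a vertex and its weight.

\begin{definition}
An edge $\{u,w\}$, with $u\le w$, is \emph{good} if there are vertices $a,b$, called its \emph{witnesses}, such that $a,b,u,w$ are pairwise adjacent and
\begin{equation}\label{eq:good}
5a\le2u,\qquad b\le u,\qquad 8b<10a+4u+w,\qquad -4A<B<5A,
\end{equation}
where $A=2u-w-a$ and $B=2b-3a$.
\end{definition}

The last condition gives $A>0$, and so $w<2u$. All four conditions remain true when $u$ and $w$ are interchanged. This is clear for the first three, and for the last it follows from $2w-u-a\ge\frac35u$ and $-\frac65u<B<2u$.

\begin{proposition}\label{prop:ratio}
If $\{u,w\}$ is good, then $\kappa^{-1}<w/u<\kappa$.
\end{proposition}

\begin{proof}
Let $u\le w$, and scale the weight so that $u=1$. Take a chart at $u$ in which $w,a,b$ have the labels $0,1,\rho$, and let $c=c_1+ic_2$ be its centre. Then
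$$w=|c|^2,\qquad A=1+2c_1-2|c|^2,\qquad B=-1+4c_1-2\sqrt3c_2-|c|^2 .$$
With $\sigma=\sqrt{7/3}$ we have $7\kappa=7+3\sigma$, and comparison of coefficients gives
$$7(\kappa-|c|^2)=(4+\sigma)A-B+2\sigma\Big|c-\frac{2+\sigma+i\sqrt3}{2\sigma}\Big|^2 .$$
The right side is positive, since $A>0$, $B<5A$ and $\sigma>1$.
\end{proof}

Let $t,a$ be adjacent vertices with $5a\le2t$. In a chart at $t$ in which $a$ has the label $0$, the centre satisfies $|c|^2\le\frac25$. Let $H(t,a)$ be the cycle formed by the $18$ lattice points on the boundary of the hexagon with corners $3\rho^k$. We call it a \emph{hexagon about $t$}. Its points have absolute value $\sqrt7$ or $3$, so their weights lie between $4t$ and $14t$.

Any two hexagons about $t$ meet. Indeed another choice of $a$ has a label within $2\sqrt{2/5}<\sqrt3$ of $0$. We may take this label to be $1$, and then $3\rho$ lies on both hexagons.

\begin{proposition}\label{prop:hex}
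Every edge of $H(t,a)$ is good.
\end{proposition}

\begin{proof}
Scale so that $t=1$. We take $t$ itself as the first witness, so that the first condition in \eqref{eq:good} holds. By symmetry we may assume that the labels of $u,w$ and of the second witness $b$ are
$$\text{(I)}\quad 2+\rho,\ 1+2\rho,\ 1+\rho\qquad\text{or}\qquad\text{(II)}\quad 2+\rho,\ 3,\ 2 .$$
In case (I) a reflection arranges that $u\le w$. In case (II) we have $w-u=2-2\langle c,\bar\rho\rangle>0$. Expanding the weights $|\lambda-c|^2$ gives the following.
$$\begin{array}{l|l|l}
 &\text{(I)}&\text{(II)}\\ \hline
u-b&4-2\langle c,1\rangle&3-2\langle c,\rho\rangle\\
10+4u+w-8b&21-3|c|^2-2\langle c,1-2\rho\rangle&15-3|c|^2-2\langle c,4\rho-5\rangle\\
5A-B&27+3|c|^2-2\langle c,13-2\rho\rangle&15+3|c|^2-2\langle c,1+10\rho\rangle\\
4A+B&27+6|c|^2-2\langle c,14+2\rho\rangle&21+6|c|^2-2\langle c,8+8\rho\rangle
\end{array}$$
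The elements paired with $c$ have norms $1,3,147,228$ in case (I), and $1,21,111,192$ in case (II). Since $2|c|<1.27$, all the entries are positive.
\end{proof}

Next let $\{u,w\}$ be good, with witnesses $a,b$; here we allow either order of $u$ and $w$. Take a chart at $w$ in which $a,u,b$ have the labels $0,1,\bar\rho$. Let $b',v,x,y$ be the vertices with labels $\rho,\,1+\rho,\,2\rho,\,1+2\rho$. The function $\lambda\mapsto N(\lambda)-w|\lambda|^2$ is real affine on $\E$, and hence
\begin{equation}\label{eq:bridge}
\begin{aligned}
b'&=a-b+u+w,&\qquad v&=2u+2w-b,\\
x&=a-2b+2u+4w,& y&=3u+6w-2b .
\end{aligned}
\end{equation}
The path $v,x,y$ ends on $H(w,a)$. Now $b'$ is the common neighbour of $a,u,w$ other than $b$, and $v$ is the common neighbour of $b',u,w$ other than $a$. So $v$ is unchanged when $u$ and $w$ are interchanged. The two paths obtained from the two orders thus form a path from $H(u,a)$ to $H(w,a)$. We call it a \emph{bridge over $\{u,w\}$}.

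\begin{proposition}\label{prop:bridge}
Every edge of a bridge is good, and $\frac52w\le v<x<y\le14w$.
\end{proposition}

\begin{proof}
We use \eqref{eq:bridge}, and \eqref{eq:good} in both orders. In particular $a$ and $b$ are at most $\min(u,w)$, and $\frac12<w/u<2$. We have
$$2v-5w=4u-w-2b>0,\qquad x-v=a-b+2w>0,\qquad y-x=u+2w-a>0 .$$
As $y\in H(w,a)$, the stated inequalities follow.

For the edge $\{v,x\}$ take the witnesses $w,b'$. The first condition has just been checked. The next two are
$$v-b'=u+w-a>0,\qquad 10w+4v+x-8b'=2b+2u+14w-7a>0 .$$
The new values of $A$ and $B$ are $2v-x-w=A$ and $2b'-3w=A-B$. The condition $-4A<B<5A$ is invariant under $B\mapsto A-B$.

For the edge $\{x,y\}$ take the witnesses $w,v$. The first two conditions have been checked, and the third is
$$10w+4x+y-8v=4a-2b-5u+16w>0 .$$
The new values of $A$ and $B$ are $A'=2a-2b+u+w$ and $B'=4u+w-2b$, both positive. Finally $5A'-B'=10a+4w+u-8b>0$, by the third condition in \eqref{eq:good} with $u$ and $w$ interchanged.
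\end{proof}

For a connected graph $X$ which is a union of good edges, let $\Lambda X$ be the union of all hexagons about its vertices and all bridges over its edges. By the above, $\Lambda X$ is again a connected union of good edges. Each vertex $v$ of $\Lambda X$ is adjacent to a vertex $t$ of $X$ with
\begin{equation}\label{eq:parent}
\tfrac52N(t)\le N(v)\le14N(t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $M=3$, so that $z=\frac12(3+\sqrt{13})$ and $z^2>10$. Let $t_k=T^k\infty$; this vertex corresponds to $z^{-k}\in\mathcal O$. Put $X_k=H(t_{k+1},t_{k+2})$. The relation $z^{-k}=3z^{-k-1}+z^{-k-2}$ shows that $t_k$ is a corner of $X_k$. As $X_k$ is a hexagon about $t_{k+1}\in X_{k+1}$, we get $X_k\subset\Lambda X_{k+1}$. Therefore
$$Y_j=\bigcup_{k\ge0}\Lambda^kX_{j+k}\qquad(j\ge0)$$
is an increasing union. It is a connected union of good edges and contains $t_j$. Also $Y_j=\Lambda Y_{j+1}$ and $TY_j=Y_{j+1}$. We establish three further properties.

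\smallskip
\emph{a) The graphs $Y_j$ are pairwise disjoint.} Otherwise there is a finite path of good edges from $t_j$ to $t_k$, for some $j<k$. Choose $o\in K$ close to $z$. On any given finite set of vertices, the ratios of the weights $\Delta(\cdot,o)^2$ tend to those of $N$ as $o\to z$. So by Propositions~\ref{prop:ratio} and~\ref{prop:d}(i) the distance $d$ from $o$ is constant along the path. On the other hand $\Delta(t_{l+1},o)<\frac12\Delta(t_l,o)$ for $j\le l<k$, so that $t_{l+1}$ is the neighbour of $t_l$ of least weight. Proposition~\ref{prop:d}(ii) gives $d(t_k)=d(t_j)-(k-j)$, a contradiction.

\smallskip
\emph{b) $Y_0$ is infinite.} On a hexagon about $t$, the six points $(2+\rho)\rho^l$ have mean weight $(7+|c|^2)N(t)<8N(t)$. Starting from $t_k\in X_k$, we thus find in $\Lambda^kX_k\subset Y_0$ a vertex of weight at most $8^kz^{-2k}$. This tends to $0$, while all weights are positive.

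\smallskip
\emph{c) Every sequence of distinct vertices of $Y_0$ tends to $z$.} Put $\xi(p/q)=q/(qz-p)=(z-p/q)^{-1}$. Only finitely many vertices satisfy given bounds on both $|\xi|$ and $N$. For adjacent $v,t$ we have
$$|\xi(v)-\xi(t)|=(N(v)N(t))^{-1/2}.$$
Suppose that infinitely many $v\in Y_0$ have $|\xi(v)|\le D$. Their weights are then unbounded. Take such a $v$ with $N(v)>14$. Using \eqref{eq:parent} repeatedly, form a path $v=u_0,u_1,\dots$ with $u_j\in Y_j$, and stop at the first $j$ with $N(u_j)\le14$. Then $N(u_j)>1$, $N(v)\le14^{j+1}$, and
$$|\xi(u_j)|\le D+\sum_{l\ge0}(2/5)^l<D+2 .$$
So a fixed finite set of vertices meets $Y_j$ for arbitrarily large $j$. This contradicts (a).

\smallskip
By Proposition~\ref{prop:ratio}, each vertex lies on only finitely many good edges. Hence by (b) and K\"onig's lemma $Y_0$ contains an infinite path without repetitions, starting at $t_0=\infty$. It tends to $z$ by (c), and by (a) no two of its vertices differ by a power of $T$. Proposition~\ref{prop:real}, with $r=\sqrt\kappa$, gives an algorithm $f$ satisfying (i) and (iii).

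To check (ii), let $\zeta\notin K$. If the iterates of $\zeta$ avoid $\bigcup_n(z_n+\E)$, then its sequence has radius at most $1/\sqrt3$, and so is an expansion of $\zeta$. Otherwise some iterate equals some $z_n$. From there on the sequence is an expansion of $z_n$, and so again the whole sequence is an expansion of $\zeta$.
\end{proof}

\begin{corollary}
Every expansion over $\E$ of a number outside $K$ satisfies $\limsup|q_{n+1}/q_n|\ge\sqrt\kappa$, and equality occurs.
\end{corollary}

\begin{proof}
The inequality is Theorem~\ref{thm:growth}. In the expansion just constructed the $z_n$ are distinct, so $\theta_n\to\infty$ by Proposition~\ref{prop:fin}(ii). Equality follows from \eqref{eq:theta}.
\end{proof}

\begin{remark}
The number $\sqrt\kappa=((7+\sqrt{21})/7)^{1/2}$ occurs already in the work of Lakein \cite{L}, in connection with the optimal approximation constant of the nearest integer algorithm over $\E$; see also \cite{Hi}. That result is not used here.
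\end{remark}

\section{The other exceptional rings}

We end by showing that Theorem~\ref{thm:inf} extends to no further ring.

\begin{theorem}\label{thm:six}
$R(\Gamma)$ is finite if and only if $\Gamma$ is exceptional.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:inf} and~\ref{thm:main} it remains to consider exceptional $\Gamma\ne\E$. Then $\Gamma=\Z+\Z\tau$, with $|\tau|^2=2$ or $3$. In the two cases
$$0,\ 1/\bar\tau,\ \tau\qquad\text{and}\qquad 0,\ 1/\bar\tau,\ \tau/2,\ 2/\bar\tau,\ \tau$$
respectively are paths. So any two neighbours of $\infty$ can be joined avoiding $\infty$. By transitivity, the component $\mathcal F$ of $\infty$ in the Farey graph is $2$-connected, that is, it stays connected when any one vertex is removed. Consequently every finite subset of $\mathcal F$ lies in a finite $2$-connected subgraph.

Let $G\subset SL(2,\Gamma)$ be generated by the translations and $\zeta\mapsto-1/\zeta$. It preserves $\mathcal F$, and it acts on the upper half-space $\mathbb H^3=SL(2,\C)/SU(2)$, whose base point we denote by $O$. By maximising the height, we see that each orbit meets the region on or above the unit hemisphere and over the Voronoi cell of $0$ in $\Gamma$. This cell is a polygon in the closed unit disc, so the region has finite volume and $G$ is a lattice. Hence there is a $G$-invariant, locally finite family of open horoballs with disjoint closures, based at points of $K\cup\{\infty\}$, whose complement $W$ contains $O$ and is compact modulo $G$.

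Let $z$, $N$ and $T$ be as in \S5, with $M$ to be chosen; the constants and the finite sets $\Sigma$ and $F$ below do not depend on $M$. Let $\ell(p,q)=qz-p$. Then $\beta(gO)=\log\|\ell\circ g\|^2$, for $g\in SL(2,\C)$, is a Busemann function at $z$; in particular it is $1$-Lipschitz. Let $g_0$ be the translation by an integer nearest to $z$, so that $0\le\beta(g_0O)\le\log2$.

The horosphere based at $z$ through $g_0O$ meets $W$ in a plane from which a locally finite family of open discs with disjoint closures has been removed. This set is connected and unbounded. Follow an unbounded curve in it, and approximate points at short intervals by points of the orbit $GO$. We obtain a sequence $g_0,g_1,\dots$ in $G$, taking infinitely many values, such that $|\beta(g_kO)|$ is bounded by a constant and all $g_k^{-1}g_{k+1}$ lie in a fixed finite set $\Sigma\ni1$.

Choose a finite $2$-connected graph $F\subset\mathcal F$ containing $g\infty$ and $g0$ for all $g\in\Sigma$. The forms $\ell\circ g_k$ are bounded above and below in norm, and distinct vertices of $F$ are linearly independent vectors. So there is $C>1$ such that all vertices of $g_kF$ have weight at most $C$, and at most one has weight less than $1/C$. Remove that vertex, if there is one. What is left of $g_kF$ is connected, and it shares at least one of $g_{k+1}\infty$ and $g_{k+1}0$ with what is left of $g_{k+1}F$.

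The union of these graphs is connected and contains $\infty$, and on it $1/C\le N\le C$; in particular it is locally finite. It is infinite, because an element of $G$ is determined up to finitely many choices by the images of two vertices. So it contains an infinite path from $\infty$ without repetitions. Along the path $N$ is bounded, so $|q|\to\infty$ and the path tends to $z$. If $M>C$, then $z^2>C^2$, and no two of its vertices differ by a power of $T$. Proposition~\ref{prop:real} now gives $R(\Gamma)\le C+1$.
\end{proof}

\end{document}
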